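\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\e}{{\rm e}}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{On a theorem of de la Bret\`eche and Fiorilli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Gaussian lower bound, due to de la Bret\`eche and
Fiorilli under the Riemann Hypothesis, for weighted moments of primes in short
intervals. It uses the explicit formula once and needs no estimate for the number
of zeros. It also removes a decay condition on the weight, and remains non-trivial
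for moments of order up to about the square of the original limit.
\end{abstract}

\maketitle

\section{Introduction}

This note gives a simpler proof of \cite[Theorem 1.2]{BF21}, a lower bound towards
the following conjecture from \cite{MS04}. Write $\mu_{2m}:=(2m)!/(2^m m!)$ and
$\mu_{2m+1}:=0$ for the moments of the standard normal law.

\begin{conjecture}[Montgomery, Soundararajan]
Let $\varepsilon>0$ and $n\geq1$ be fixed. As $X\to\infty$, the estimate
\[
\frac1X\int_1^X\Big(\frac{\psi(x+\delta X)-\psi(x)-\delta X}{X^{1/2}}\Big)^n\dd x
=(\mu_n+o(1))\big(\delta\log(\delta^{-1})\big)^{n/2}
\]
holds uniformly for $X^{-1}(\log X)^{1+\varepsilon}\leq\delta\leq X^{-\varepsilon}$.
\end{conjecture}

Montgomery and Soundararajan derived this in part of the range from a uniform prime
$k$-tuple conjecture. Under the Riemann Hypothesis (RH), the case $n=2$ is tied to
the pair correlation of zeros by the work of Goldston and Montgomery \cite{GM87}.
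For larger $\delta$, Leung \cite{L24} obtained a Gaussian law in logarithmic density
from RH and the linear independence of the ordinates of the zeros.

De la Bret\`eche and Fiorilli \cite{BF21} showed that RH alone gives the predicted
lower bound for weighted moments, provided that $\delta$ is not too small. Their idea
is to use weights with non-negative Fourier transform, and to keep only those terms
of the expanded moment in which distinct zeros occur in opposite pairs. The method
has been extended to arithmetic progressions \cite{BF20}, to the Chebotarev density
theorem \cite{BFJ23} and to number fields \cite{BK23}.

We keep that idea, and replace the three lemmas through which it is carried out in
\cite{BF21}. Our main observation is that the explicit formula, kept as an exact
identity between functions on the whole real line, already contains all that is
needed about the zeros. Its value at the origin bounds the sum over zeros, and its
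integral against the weight gives the variance. The gamma factor enters as an
average of differences of translates of the weight, so that its norms and its
Fourier transform can be read off directly.

For $\kappa>0$, let $\mathcal F_\kappa$ be the set of even Lipschitz functions
$\eta:\R\to\R$ such that
\begin{equation}\label{eq:eta}
\eta(t),\ \eta'(t)\ll\e^{-\kappa|t|}\ \text{ almost everywhere},\qquad
\widehat\eta\geq0,\qquad\widehat\eta(0)>0,
\end{equation}
where $\widehat\eta(\xi):=\int_\R\eta(t)\e^{-2\pi i\xi t}\dd t$. Let $\mathcal U$ be
the set of even, integrable, bounded\footnote{Boundedness is tacit in \cite{BF21},
and is automatic for continuous $\Phi$, since then $\Phi\leq\Phi(0)$. Without it the
theorem would be false; see Remark~\ref{rem:bounded}.} functions $\Phi\geq0$ with
$\widehat\Phi\geq0$ and $\widehat\Phi(0)>0$. The weighted prime count near $x=\e^t$,
minus its expected value, is
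\[
\Delta(t):=\sum_{\ell\geq2}\frac{\Lambda(\ell)}{\ell^{1/2}}\,
\eta\Big(\frac{\log\ell-t}{\delta}\Big)
-\e^{t/2}\delta\int_\R\e^{\delta w/2}\eta(w)\dd w\qquad(t\in\R).
\]
In the notation of \cite{BF21} this is
$\psi_\eta(x,\delta)-x^{1/2}\delta\mathcal L_\eta(\delta/2)$, and the moments studied
there are
\[
M_n(X,\delta;\eta,\Phi):=\frac1{(\log X)\int_0^\infty\Phi}
\int_0^\infty\Phi\Big(\frac t{\log X}\Big)\Delta(t)^n\dd t .
\]
Finally, put $y_+:=\max(y,0)$, $L:=\log(\delta^{-1}+2)$ and
\[
\alpha:=\int_\R\widehat\eta(\xi)^2\dd\xi,\qquad
\beta:=\int_\R\widehat\eta(\xi)^2\log|\xi|\dd\xi,\qquad
v:=\delta\big(\alpha\log(\delta^{-1})+\beta\big).
\]

\begin{theorem}\label{thm:main}
Suppose that RH holds, and fix $0<\kappa<\frac12$ and $\eta\in\mathcal F_\kappa$.
There is a constant $K=K_\eta>0$ such that for all $\Phi\in\mathcal U$, $X\geq2$,
$0<\delta<\kappa$ and all integers $n\geq1$,
\begin{equation}\label{eq:strong}
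(-1)^nM_n(X,\delta;\eta,\Phi)\geq\mu_n\,(v-Kn\delta^2)_+^{n/2}
-\frac{\|\Phi\|_\infty}{\int_0^\infty\Phi}\cdot\frac{\delta(KL)^n}{\log X}.
\end{equation}
In particular,
\begin{equation}\label{eq:BF}
(-1)^nM_n(X,\delta;\eta,\Phi)\geq
\mu_n\,v^{n/2}\Big(1+O_{\kappa,\eta}\Big(\frac{n^2\delta}{L}\Big)\Big)
+O_\Phi\Big(\frac{\delta(KL)^n}{\log X}\Big).
\end{equation}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Theorem 1.2 of \cite{BF21} is \eqref{eq:BF} for $n\leq(L/\delta)^{1/2}$ and for
those $\eta\in\mathcal F_\kappa$ which are differentiable and satisfy
$\widehat\eta(\xi)\ll(|\xi|+1)^{-1}(\log(|\xi|+2))^{-2-\kappa}$.

\item The following steps of the original proof are no longer needed. From
\cite[Lemma~2.1]{BF21} we drop the pointwise analysis of the gamma factor in three
ranges of $t$, and the Riemann--von Mangoldt formula. From \cite[Lemma~2.2]{BF21} we
drop the second explicit formula, the dissection of its integral, and the evaluation
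of the resulting constant by residues. From \cite[Lemma~2.3]{BF21} we drop the
involutions, the recursion and the sum of $\widehat\eta^{\,4}$ over the zeros. The
later treatment \cite{BK23} retains both the pointwise analysis and the dissection.

\item The individual tools are classical. Treating the gamma factor on the Fourier
side by Stirling's formula is standard (see for instance \cite[Chapter 5]{IK04}), and
so is the bound for a sum over distinct indices which ends the proof of
Lemma~\ref{lem:count}. A related count, allowing for multiple zeros, is
\cite[Lemma~5.3]{BFJ23}.

\item Let $\delta$ and $c=c(\eta)>0$ be small. For even $n\leq cL/\delta$ and $X$
large in terms of the other parameters, \eqref{eq:strong} gives the Gaussian order
$M_n^{1/n}\gg(n\delta L)^{1/2}$. This range is best possible apart from the value of
$c$, since $M_n^{1/n}\ll L$ by Lemma~\ref{lem:approx}.
\end{enumerate}
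\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

We assume RH from now on. Implied constants may depend on $\kappa$ and
$\eta$.\footnote{The proof uses only $\kappa/\delta\geq\frac34$. For a given $\eta$
we may therefore work with a single $\kappa$, close to the supremum of its admissible
values. This is why $K$ can be chosen in terms of $\eta$ alone.}
List the positive ordinates of the zeros of $\zeta$, with multiplicity, as
$\gamma_1\leq\gamma_2\leq\cdots$, and put $\gamma_{-j}:=-\gamma_j$. Since
$\zeta(\frac12)\neq0$, this accounts for all the non-trivial zeros. Let
\[
k(u):=\frac{\e^{-u/2}}{1-\e^{-2u}},\qquad
\omega(r):=\operatorname{Re}\frac{\Gamma'}{\Gamma}\Big(\frac14+\frac{ir}2\Big)-\log\pi .
\]
We quote Weil's explicit formula \cite[Theorem 12.13]{MV07} in the following rescaled
special case: if $g$ is Lipschitz and $g(u),g'(u)\ll_g\e^{-3|u|/4}$, then
\begin{equation}\label{eq:weil}
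\begin{split}
\lim_{U\to\infty}\sum_{|\gamma_j|\leq U}\int_\R g(u)\e^{i\gamma_ju}\dd u
={}&\int_\R g(u)(\e^{u/2}+\e^{-u/2})\dd u\\
&-\sum_{\ell\geq2}\frac{\Lambda(\ell)}{\ell^{1/2}}\big(g(\log\ell)+g(-\log\ell)\big)\\
&+\omega(0)g(0)+\int_0^\infty k(u)\big(2g(0)-g(u)-g(-u)\big)\dd u .
\end{split}
\end{equation}
Our only other input is the pair of formulas of Gauss and Stirling
\cite[(5.9.12), (5.11.2)]{NIST}: for $\operatorname{Re}z=\frac14$,
\[
\frac{\Gamma'}{\Gamma}(z)
=\int_0^\infty\Big(\frac{\e^{-2u}}u-\frac{2\e^{-2zu}}{1-\e^{-2u}}\Big)\dd u
=\log z-\frac1{2z}+O(|z|^{-2}).
\]
On taking real parts, they give
\begin{align}
\omega(r)&=\omega(0)+2\int_0^\infty k(u)(1-\cos ru)\dd u &&(r\in\R),\label{eq:gauss}\\
\omega(r)&=\log(|r|/2\pi)+O(r^{-2}) &&(|r|\geq1).\label{eq:stirling}
\end{align}

Define
\[
f(t):=\eta(t/\delta),\qquad
F(r):=\int_\R f(t)\e^{irt}\dd t=\delta\,\widehat\eta\Big(\frac{\delta r}{2\pi}\Big),
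\qquad a_j:=F(\gamma_j),
\]
so that $0\leq F\ll\delta$ and $a_{-j}=a_j\geq0$. Since $f$ is even, formula
\eqref{eq:weil} with $g(u)=f(u-t)$ reads
\begin{equation}\label{eq:identity}
Z(t)+\Delta(t)+\Delta(-t)=W(t)\qquad(t\in\R),
\end{equation}
where $Z(t):=\sum_{j\neq0}a_j\e^{i\gamma_jt}$, summed symmetrically for the moment, and
\[
W(t):=\omega(0)f(t)+\int_0^\infty k(u)\big(2f(t)-f(t+u)-f(t-u)\big)\dd u .
\]
For $|u|\geq\frac16$, condition \eqref{eq:eta} gives
\begin{equation}\label{eq:tail}
f(u)\ll\e^{-(\kappa/\delta-3/4)/6}\,\e^{-3|u|/4}\ll\delta^3\e^{-3|u|/4}.
\end{equation}
If $t\leq\frac12$, then $\log\ell-t>\frac16$ for all $\ell\geq2$, and hence
\begin{equation}\label{eq:left}
\Delta(t)\ll\delta^3\e^{3t/4}\sum_{\ell\geq2}\frac{\Lambda(\ell)}{\ell^{5/4}}
+\delta\e^{t/2}\ll\delta\e^{t/2}\qquad(t\leq\tfrac12).
\end{equation}

The first lemma will let us replace $-\Delta$ by $Z$ in the moments.

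\begin{lemma}\label{lem:approx}
The series $Z(t)$ converges absolutely. We have $Z(t),\Delta(t)\ll L$ for all
$t\in\R$, and $\int_0^\infty|\Delta+Z|\ll\delta L$.
\end{lemma}

\begin{proof}
For $p\in\{1,\infty\}$ and $u>0$,
\[
\|f-f(\cdot\pm u)\|_p\leq\min\big(2\|f\|_p,\,u\|f'\|_p\big)
\ll\delta^{1/p}\min(1,u/\delta).
\]
As $k(u)\ll(1+u^{-1})\e^{-u/2}$, we have $\int_0^\infty k(u)\min(1,u/\delta)\dd u\ll L$.
The triangle inequality thus gives $\|W\|_\infty\ll L$ and $\|W\|_1\ll\delta L$.

Now take $t=0$ in \eqref{eq:identity}. By \eqref{eq:left},
\[
\sum_{j\neq0}a_j=W(0)-2\Delta(0)\ll L .
\]
The terms are non-negative, so $Z(t)$ converges absolutely and is $O(L)$. The other
two bounds follow from $\Delta(t)+Z(t)=W(t)-\Delta(-t)$ and \eqref{eq:left}.
\end{proof}

Integrating the same identity against $f$ yields the variance.

\begin{lemma}\label{lem:variance}
We have $V:=\sum_{j\neq0}a_j^2=v+O(\delta^2)$.
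\end{lemma}

\begin{proof}
Termwise integration and \eqref{eq:identity} give
\[
V=\int_\R Zf=\int_\R Wf-2\int_\R\Delta f .
\]
The last integral is $O(\delta^2)$: the range $t\leq\frac12$ contributes
$O(\delta\|f\|_1)$ by \eqref{eq:left}, and the rest contributes $O(L\delta^3)$ by
\eqref{eq:tail} and Lemma~\ref{lem:approx}. Next, Fubini's theorem (justified by the
bound with $p=1$ above) and \eqref{eq:gauss} show that
$\int_\R W(t)\e^{irt}\dd t=\omega(r)F(r)$. The function $\omega(r)-\log(|r|/2\pi)$ is
integrable on $\R$ by \eqref{eq:stirling}, and $F^2\ll\delta^2$. So Plancherel's
theorem gives
\[
\int_\R Wf=\frac1{2\pi}\int_\R F(r)^2\omega(r)\dd r
=\frac1{2\pi}\int_\R F(r)^2\log\frac{|r|}{2\pi}\dd r+O(\delta^2).
\]
With $r=2\pi\xi/\delta$, the main term becomes
$\delta\int_\R\widehat\eta(\xi)^2\log(|\xi|/\delta)\dd\xi=v$.
\end{proof}

It remains to bound the moments of $Z$, and here we use the positivity idea of
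\cite{BF21}. Put $T:=\log X$ and
\[
\langle G\rangle:=\frac1{T\int_0^\infty\Phi}\int_0^\infty\Phi(t/T)G(t)\dd t .
\]
Then $\langle1\rangle=1$, and
$\langle\cos\lambda t\rangle=\widehat\Phi(\lambda T/2\pi)/\widehat\Phi(0)\geq0$ for
every real $\lambda$.

\begin{lemma}\label{lem:count}
For every $n\geq1$ we have
$\langle Z^n\rangle\geq\mu_n\big(V-n\|F\|_\infty^2\big)_+^{n/2}$.
\end{lemma}

\begin{proof}
Since $Z$ is real and converges absolutely,
\[
\langle Z^n\rangle=\sum_{j_1,\dots,j_n\neq0}a_{j_1}\cdots a_{j_n}
\big\langle\cos\big((\gamma_{j_1}+\dots+\gamma_{j_n})t\big)\big\rangle .
\]
Every term is non-negative, which settles the case of odd $n$. Let $n=2m$. For each
set $J$ of $m$ positive integers, keep the $(2m)!$ tuples which are orderings of
$J\cup(-J)$. Each of these tuples determines $J$, and its cosine equals $1$. Hence
\[
\langle Z^{2m}\rangle\geq(2m)!\sum_{|J|=m}\ \prod_{j\in J}a_j^2
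=\mu_{2m}\sum_{\substack{j_1,\dots,j_m\geq1\\ \text{distinct}}}
(2a_{j_1}^2)\cdots(2a_{j_m}^2).
\]
Sum over $j_m$, then over $j_{m-1}$, and so on. Each time we meet the series
$\sum_{j\geq1}2a_j^2=V$ with fewer than $m$ terms deleted, and this is at least
$(V-2m\|F\|_\infty^2)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C$ be the largest of the implied constants in Lemma~\ref{lem:approx}. Then
$|(-\Delta)^n-Z^n|\leq n(CL)^{n-1}|\Delta+Z|$, and since $n\leq2^n$,
\[
\big|(-1)^nM_n(X,\delta;\eta,\Phi)-\langle Z^n\rangle\big|
\leq n(CL)^{n-1}\langle|\Delta+Z|\rangle
\leq\frac{\|\Phi\|_\infty}{\int_0^\infty\Phi}\cdot\frac{\delta(2CL)^n}{T}.
\]
As $\|F\|_\infty\ll\delta$, Lemmas~\ref{lem:variance} and~\ref{lem:count} now give
\eqref{eq:strong}.

For odd $n$ both main terms vanish, so in deducing \eqref{eq:BF} we may take $n=2m$.
Choose $\delta_0=\delta_0(\eta)>0$ such that $v\geq\frac12\alpha\delta L$ for
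$\delta\leq\delta_0$. For these $\delta$, Bernoulli's inequality gives
\[
(v-Kn\delta^2)_+^m\geq v^m\Big(1-\frac{Kmn\delta^2}{v}\Big)
\geq v^m\Big(1-\frac K\alpha\cdot\frac{n^2\delta}{L}\Big).
\]
For $\delta>\delta_0$ we have $n^2\delta/L\gg1$, so the factor $1+O(n^2\delta/L)$ may
be taken to be $0$. In both cases \eqref{eq:BF} follows from \eqref{eq:strong}.
\end{proof}

\begin{remark}\label{rem:bounded}
The following example, which plays no part in the proof, shows that \eqref{eq:BF} can
fail for unbounded $\Phi$. As $\delta\to0$, the sum $\Delta(0)+\Delta(\log2)$ tends to
$2^{-1/2}\eta(0)\log2>0$; fix $\delta$ so that it is positive. For a centred Gaussian
$g$, the function $\Phi_0(t):=2g(t)+g(t-\log2)+g(t+\log2)$ lies in $\mathcal U$. Put
$h(T):=M_1(\e^T,\delta;\eta,\Phi_0)$ for $T>0$, and take $g$ so narrow that $h(1)>0$.
By Lemma~\ref{lem:approx} and the Riemann--Lebesgue lemma, $h$ is bounded and tends to
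$0$ at infinity. Now $\Phi(t):=\sum_{j\geq1}T_j\Phi_0(T_jt)/j!$ is even and integrable,
with $\Phi,\widehat\Phi\geq0$. If the $T_j$ increase fast enough, then for large $q$,
\[
M_1(\e^{T_q},\delta;\eta,\Phi)=\frac1{\e-1}\sum_{j\geq1}\frac{h(T_q/T_j)}{j!}
\geq\frac{h(1)}{2\,q!}\geq\frac q{T_q},
\]
which is incompatible with \eqref{eq:BF} for $n=1$.
\end{remark}

\begin{thebibliography}{BFJ23}

\bibitem[BF20]{BF20} R. de la Bret\`eche and D. Fiorilli,
\emph{Moments of moments of primes in arithmetic progressions}, arXiv:2010.05944.

\bibitem[BF21]{BF21} R. de la Bret\`eche and D. Fiorilli,
\emph{On a conjecture of Montgomery and Soundararajan},
Math. Ann. \textbf{381} (2021), 575--591. Numbering as in arXiv:2009.05760.

\bibitem[BFJ23]{BFJ23} R. de la Bret\`eche, D. Fiorilli and F. Jouve,
\emph{Moments in the Chebotarev density theorem: general class functions},
arXiv:2301.12899.

\bibitem[BK23]{BK23} R. de la Bret\`eche and V. Kuperberg,
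\emph{Lower bounds on weighted moments of primes in short intervals in number fields},
arXiv:2305.02662.

\bibitem[GM87]{GM87} D. A. Goldston and H. L. Montgomery,
\emph{Pair correlation of zeros and primes in short intervals}, in: Analytic number
theory and Diophantine problems (Stillwater, OK, 1984), Progr. Math. \textbf{70},
Birkh\"auser, 1987, 183--203.

\bibitem[IK04]{IK04} H. Iwaniec and E. Kowalski, \emph{Analytic number theory},
Amer. Math. Soc. Colloq. Publ. \textbf{53}, 2004.

\bibitem[L24]{L24} S.-K. Leung,
\emph{Joint distribution of primes in multiple short intervals}, arXiv:2401.04000.

\bibitem[MS04]{MS04} H. L. Montgomery and K. Soundararajan,
\emph{Primes in short intervals}, Comm. Math. Phys. \textbf{252} (2004), 589--617.

\bibitem[MV07]{MV07} H. L. Montgomery and R. C. Vaughan,
\emph{Multiplicative number theory I. Classical theory},
Cambridge University Press, 2007.

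\bibitem[NIST]{NIST} F. W. J. Olver, D. W. Lozier, R. F. Boisvert and C. W. Clark (eds.),
\emph{NIST handbook of mathematical functions}, Cambridge University Press, 2010.

\end{thebibliography}
\end{document}
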